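\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\F{\mathbb F}\def\E{\mathbb E}
\def\pr#1#2{\noindent{\em Proof of #1~\ref{#2}.} }

\title{On Transcendence and Divergence of Perturbative Invariants of Graph Homology Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ohtsuki series of a rational homology sphere converges on the open $K$-adic unit disc for every odd prime $K$ that does not divide the order of the first homology. We prove that for a Seifert manifold over $S^2$ with at least three exceptional fibers, the reduction of this series modulo $K$ is transcendental. We show that the reduction modulo any single odd prime classifies oriented Seifert integral homology spheres. We also settle convergence in the ordinary sense for all graph rational homology spheres: it holds only for connected sums of lens spaces. The proof identifies the series of a prime graph manifold with infinite fundamental group with the moment series of a real random variable.
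\end{abstract}

\section{Introduction}

The $SO(3)$ Witten-Reshetikhin-Turaev (WRT) invariants of a rational homology sphere (RHS) $M$ at prime levels are encoded in one formal power series, found by T.~Ohtsuki \cite{Oh1}. We write it as
\[
Z(M)=\sum_{n\ge0}\lambda_n(M)h^n,\qquad q=1+h=e^{\hbar},\qquad \lambda_0(M)=1 .
\]
It is multiplicative under connected sum, and reversing the orientation replaces $q$ by $q^{-1}$. Following \cite{Ro1}, we call our prime $K$. The symbols $\Z_K$, $\Q_K$, $\F_K$ denote the $K$-adic integers, the $K$-adic numbers and the residue field.

R.~Lawrence \cite{Lw} conjectured that $Z(M)$ converges $K$-adically to the WRT invariant. L.~Rozansky proved this for Seifert manifolds in \cite{Ro1} and in general in \cite{Ro2}. K.~Habiro \cite{Ha} and T.~Le \cite{Le} extended it to prime powers.

\begin{theorem}[\cite{Ro2,Ha,Le}]\label{known}
Let $K$ be an odd prime not dividing $|H_1(M,\Z)|$. Then $Z(M)\in\Z_K[[h]]$. At every root of unity $q\neq1$ of $K$-power order it converges to the suitably normalized $SO(3)$ invariant of $M$.
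\end{theorem}

Thus $Z(M)$ is a bounded analytic function on the disc $|q-1|_K<1$. We ask how far this convergence can be improved. For a lens space with first homology of order $p$, where we allow $p=1$,
\begin{equation}\label{lens}
Z=p\,q^{c}\,\frac{q^{1/(2p)}-q^{-1/(2p)}}{q^{1/2}-q^{-1/2}},\qquad c\in\Q .
\end{equation}
This function is algebraic, and its series converges in the ordinary sense as well. Our results show that both properties are exceptional.

\begin{theorem}\label{trans}
Let $X$ be a Seifert RHS over $S^2$ with at least three exceptional fibers, and let $K$ be any odd prime not dividing $|H_1(X,\Z)|$. Then the reduction of $Z(X)$ modulo $K$ is transcendental over $\F_K(q)$.
\end{theorem}

Hence $\sup_n|\lambda_n(X)-f_n|_K\ge1$ for every algebraic series $\sum f_nh^n$ over $\overline{\Q}_K$. In particular, Lawrence's function is not a uniform limit of rational functions on its disc, so it is not an analytic element in the sense of Krasner. By Christol's theorem \cite{Ch}, no finite automaton computes $\lambda_n(X)\bmod K$ from the base $K$ digits of $n$.

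The reduction also retains the topology.

\begin{theorem}\label{class}
Let $K$ be any odd prime. Two oriented Seifert integral homology spheres $X,\tilde X$ are orientation-preservingly homeomorphic if and only if $\lambda_n(X)\equiv\lambda_n(\tilde X)\pmod K$ for all $n$.
\end{theorem}

Equivalently, the WRT invariants at the levels $K,K^2,K^3,\dots$, known only modulo $K$, classify these manifolds. D.~Bar-Natan and R.~Lawrence \cite{BL} proved the corresponding statement for the LMO invariant over $\Q$.

For ordinary convergence we can treat all graph manifolds, that is, all manifolds whose geometric decomposition has no hyperbolic piece. Connected sums are allowed, and no definiteness of a plumbing is assumed.

\begin{theorem}\label{div}
Let $M$ be a graph RHS. The series $Z(M)$ converges in a complex neighborhood of $q=1$ if and only if $M$ is a connected sum of lens spaces. In all other cases the coefficients of $Z(M)=\sum z_n\hbar^n$ satisfy $\limsup(|z_n|/n!)^{1/n}>0$.
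\end{theorem}

For Seifert homology spheres this growth can be read from the formulas of \cite{LR,LZ,Hi}. A factorial upper bound for all integral homology spheres is due to S.~Garoufalidis and T.~Le \cite{GL}. The difficulty in a lower bound is that different Seifert pieces might cancel each other. We exclude this by positivity. Put
\[
\omega(r)=\frac{\sinh(r/2)}{r/2}.
\]

\begin{theorem}\label{mom}
Let $M$ be a prime graph RHS with infinite fundamental group. There is an explicit unbounded real random variable $Y$, with finite moments, such that
\[
\omega(\hbar)\,Z(M)=\sum_{n\ge0}\E[Y^n]\,\frac{\hbar^n}{n!}.
\]
\end{theorem}

In Section~\ref{s2} we prove Theorems~\ref{trans} and~\ref{class}. We regard $(q-1)Z(X)$ as a measure on $\Z_K$ and magnify it at a generic point. Measures given by rational functions, and the independence of $q$ and $q^u$ for irrational $u$, come from W.~Sinnott's proof of the Ferrero-Washington theorem \cite{Si}; see also \cite{An}. In Section~\ref{s3} we prove Theorems~\ref{div} and~\ref{mom}, using infinitely divisible laws of the kind studied in \cite{BPY}. Section~\ref{s4} contains a numerical check, and Section~\ref{s5} states what remains unproved.

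\section{Seifert Rational Homology Spheres}\label{s2}

Let $X$ have exceptional fibers of orders $p_1,\dots,p_N\ge2$, where $N\ge3$. Set
\[
P=\prod_jp_j,\qquad \{a\}=e^{ax/2}-e^{-ax/2},\qquad
R(x)=\frac{\prod_{j=1}^N\{1/p_j\}}{\{1\}^{N-2}} .
\]
The Gaussian formula for the perturbative invariant \cite{Ro1,BL} reads
\begin{equation}\label{seif}
(q-1)Z(X)=\frac H2\,q^{y_0}\,\exp(\hbar\ell\,\partial_x^2)R\,\Big|_{x=0},\qquad \ell=\frac PH .
\end{equation}
Here $y_0\in\Q$ and $H=\pm|H_1(X,\Z)|$, and the sign of $H$ changes with the orientation. We rederive this formula in Section~\ref{s3}. The ratio $H/P$ is, up to sign, the Euler number of the fibration. So if $K\nmid H$, at most one $p_j$ is divisible by $K$. We number the fibers so that $K\nmid p_2\cdots p_N$.

By a measure we mean a compactly supported, finitely additive function on the compact open subsets of $\Q_K$, with values in $\Z_K$ or in $\F_K$. Measures supported in $\Z_K$ are identified with $\Z_K[[h]]$ or $\F_K[[h]]$ by $\mu\mapsto\int q^y\,d\mu(y)$. Under this identification $q^t$ is the Dirac measure at $t$. The substitution $q\mapsto q^s$ is the direct image under multiplication by $s$. In $\F_K[[h]]$, which is compact, $h$-adic convergence means convergence on each compact open set.

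\begin{lemma}\label{measure}
There is an even $\Z_K$-valued measure $\nu$ on $\Q_K$ such that $R(x)=\int e^{ax}d\nu(a)$ as a series in $x$. The polynomial $\varphi(a)=y_0+\ell a^2$ maps its support into $\Z_K$, and
\begin{equation}\label{push}
(q-1)Z(X)=\frac H2\,\varphi_*\nu .
\end{equation}
\end{lemma}

\pr{Lemma}{measure}
For $K\nmid p$, both $\{1/p\}$ and $\{1/p\}/\{1\}$ belong to $\Z_K[[e^x-1]]$. Therefore
\[
R_1=\{1\}^{2-N}\prod_{j\ge2}\{1/p_j\}
\]
is the transform of a measure $\nu_1$ on $\Z_K$. Put $\nu=(\delta_{1/(2p_1)}-\delta_{-1/(2p_1)})*\nu_1$. Its transform is $R$. A measure is determined by its moments and $R$ is even, so $\nu$ is even.

For $u\in\Z_K$ we have
\[
\ell\Big(u\pm\frac1{2p_1}\Big)^2-\frac{\ell}{4p_1^2}=\ell u^2\pm\frac{\ell u}{p_1}\in\Z_K .
\]
The operator in (\ref{seif}) sends $e^{ax}$ to $q^{\ell a^2}$. Hence $(q-1)Z(X)=\frac H2q^cI$, where
\[
c=y_0+\frac{\ell}{4p_1^2},\qquad I=\int q^{\ell a^2-\ell/(4p_1^2)}d\nu(a)\in\Z_K[[h]].
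\]
This equation gives $I=(2/H)h+O(h^2)$, so $I/h$ is a unit of $\Z_K[[h]]$. By Theorem~\ref{known}, $q^c\in\Z_K[[h]]$. Thus $c\in\Z_K$. $\Box$

\medskip
From now on all measures in this section are reduced modulo $K$. For a measure $\mu$, a point $a\in\Q_K$ and an integer $k$, define the {\em magnification} $\mu_{a,k}\in\F_K[[h]]$ by
\[
\mu_{a,k}(W)=\mu(a+K^kW),\qquad W\subset\Z_K .
\]
Moving $a$ inside the ball $a+K^k\Z_K$ multiplies $\mu_{a,k}$ by some $q^t$ with $t\in\Z_K$. A {\em tangent} of $\mu$ at $a$ is a limit point of $\mu_{a,k}$ as $k\to\infty$. Tangents exist by compactness.

We first determine the magnifications of $\nu$. Let $m=2P$ if $K\nmid p_1$, and $m=2P/p_1$ otherwise. Then $K\nmid m$, so $w=q^{1/m}$ belongs to $\F_K[[h]]$.

\begin{lemma}\label{zoom}
There are an integer $e\geq0$, a finite set $\mathcal S\subset\F_K(w)\cap\F_K[[h]]$ and a ball $U\subset\Q_K\setminus\{0\}$ with the following properties. For all $a\in\Q_K$ and $k\ge e$,
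\[
\nu_{a,k}=q^tS\quad\text{for some }t\in\Z_K,\ S\in\mathcal S .
\]
For $a\in U$, one can take $S$ which is not a Laurent polynomial in $w$.
\end{lemma}

\pr{Lemma}{zoom}
The measure $\nu$ is even and supported in $\pm\frac1{2p_1}+\Z_K$, so it suffices to consider $\frac1{2p_1}+\Z_K$. Translate the restriction of $\nu$ to this ball to $\Z_K$. Its transform, with $e^x$ replaced by $w^m$, is
\[
T=(1-w^{-m/p_1})R_1\quad\text{if }K\nmid p_1,\qquad T=R_1\quad\text{if }K\mid p_1 .
\]
At a primitive $m$-th root of unity in $\overline{\F}_K$ the factor $\{1\}$ vanishes, while no factor of the numerator does. Since $N\ge3$, $T$ is not a Laurent polynomial.

Choose $e$ with $K^e\ge N-2$. Then $T=A(w)/(1-w^{mK^e})$ for a Laurent polynomial $A$. Sorting the exponents of $A$ modulo $K^e$ gives
\[
T=\sum_{0\le j<K^e}w^j\,T_j(w^{K^e}),\qquad T_j=\frac{A_j(w)}{1-w^m}.
\]
The powers $w^j$, $0\le j<K^e$, form a basis of $\F_K((h))$ over the subfield of $K^e$-th powers. So this decomposition is unique, and $T_j$ is the magnification $T_{j/m,e}$. At least one $T_j$ is not a Laurent polynomial.

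To compute further magnifications of a rational function we may expand it at $w=0$. Write $T_j=\sum_nt(n)w^n$. For some integer $C\ge1$, the sequence $t(n)$ vanishes for $n<-C$ and has period $m$ for $n\ge C$. Its periodic part is nonzero exactly when $T_j$ is not a Laurent polynomial. The magnification of $T_j$ at $i/m$, for $0\le i<K^k$, is the rational function with expansion
\[
\sum_nt(i+K^kn)w^n .
\]
This sequence also vanishes for $n<-C$ and has period $m$ for $n\ge C$. There are only finitely many such sequences over $\F_K$. Since $K$ is invertible modulo $m$, a nonzero periodic part stays nonzero.

Finally, take a residue class $j$ for which $T_j$ is not a Laurent polynomial. Let $U$ be a ball avoiding $0$ inside the corresponding ball of $\Q_K$. $\Box$

\medskip
The map $\varphi$ becomes linear under magnification, and its slope survives in the limit.

\begin{lemma}\label{tangent}
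Let $a\ne0$, and write $\varphi'(a)=K^vs(a)$ with $s(a)\in\Z_K^\times$. Every tangent of $\varphi_*\nu$ at $\varphi(a)$ has the form
\[
2q^t\,S(q^{s(a)}),\qquad t\in\Z_K,\quad S\in\mathcal S .
\]
If $a\in U$, one can take $S$ which is not a Laurent polynomial in $w$.
\end{lemma}

\pr{Lemma}{tangent}
We have
\[
\varphi(a+K^ku)=\varphi(a)+K^{k+v}\psi_k(u),\qquad \psi_k(u)=s(a)u+\ell K^{k-v}u^2 .
\]
For large $k$ the map $\psi_k$ is a bijection of $\Z_K$. The preimage of $\varphi(a)+K^{k+v}\Z_K$ then consists of the two disjoint balls $\pm(a+K^k\Z_K)$. As $\nu$ is even,
\[
(\varphi_*\nu)_{\varphi(a),k+v}=2\,(\psi_k)_*\nu_{a,k}.
\]
The maps $\psi_k$ converge uniformly to multiplication by $s(a)$. Write $\nu_{a,k}=q^{t_k}S_k$ by Lemma~\ref{zoom}. Pass to a subsequence on which $S_k$ is constant and $t_k$ converges. $\Box$

\begin{lemma}\label{rigid}
Let $w=q^{1/m}$ with $K\nmid m$, and let $S,\tilde S\in\F_K(w)\cap\F_K[[h]]$. Suppose that $S$ is not a Laurent polynomial in $w$ and that
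\[
S(q^s)=q^t\tilde S(q^{\tilde s}),\qquad s,\tilde s\in\Z_K^\times,\quad t\in\Z_K .
\]
Then $\tilde s/s\in\Q$.
\end{lemma}

\pr{Lemma}{rigid}
Substituting $q^{1/s}$ for $q$, we may assume $s=1$. Suppose that $\tilde s$ is irrational, and put $w'=w^{\tilde s}$. Write $S=A/B$ and $\tilde S=\tilde A/\tilde B$ as quotients of polynomials in $w$. Then
\[
A(w)\tilde B(w')=q^t\tilde A(w')B(w).
\]
Distinct Dirac measures are linearly independent. Hence $w$ and $w'$ are algebraically independent. Comparison of the supports of the two nonzero sides shows that $q^t$ is a Laurent monomial in $w,w'$. Take the coefficient of a power of $w'$ that occurs in $\tilde B$. It shows that $B$ divides $A$ in $\F_K[w^{\pm1}]$, contrary to the assumption on $S$. $\Box$

\medskip
The last lemma is one direction of Christol's theorem, in the variable $q$ instead of $h$. We include the standard argument.

\begin{lemma}\label{christol}
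If $f\in\F_K[[h]]$ is algebraic over $\F_K(q)$, then the magnifications $f_{j,k}$, with $k\geq0$ and $0\le j<K^k$, form a finite set.
\end{lemma}

\pr{Lemma}{christol}
Define operators $\Lambda_i$ on $\F_K((h))$ by $g=\sum_{i=0}^{K-1}q^i(\Lambda_ig)^K$. The $f_{j,k}$ are the images of $f$ under compositions of these operators. We have $\Lambda_i(dg^K)=\Lambda_i(d)g$, and $\deg\Lambda_id\le(\deg d)/K$ for $d\in\F_K[q]$.

Algebraicity gives a nontrivial relation $\sum_{j=0}^ra_jf^{K^j}=0$ with $a_j\in\F_K[q]$. By applying suitable operators $\Lambda_i$ we may assume $a_0\ne0$. Then $g=f/a_0$ satisfies $g=\sum_{j=1}^rc_jg^{K^j}$ with $c_j\in\F_K[q]$. Let $D$ bound the degrees of $a_0$ and of all $c_j$. The finite set of sums $\sum_{j=0}^rd_jg^{K^j}$ with $\deg d_j\le D$ contains $f$. It is stable under each $\Lambda_i$, because
\[
\Lambda_i\Big(\sum_{j=0}^rd_jg^{K^j}\Big)=\sum_{j=1}^r\Lambda_i(d_0c_j+d_j)\,g^{K^{j-1}} .\qquad\Box
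\]

\pr{Theorem}{trans}
Suppose that $Z(X)$ is algebraic modulo $K$. By (\ref{push}), so is $\varphi_*\nu$. By Lemma~\ref{christol} and the compactness of $\Z_K$, there is a finite set $\mathcal C$ such that every tangent of $\varphi_*\nu$ is of the form $q^tC$ with $C\in\mathcal C$.

Lemma~\ref{tangent} now assigns to each $a\in U$ a pair $(S,C)\in\mathcal S\times\mathcal C$ such that $S$ is not a Laurent polynomial and $2S(q^{s(a)})=q^tC$ for some $t$. The ball $U$ is uncountable, so one pair is assigned to uncountably many points. Among them choose $a,a'$ with $a'/a\notin\Q$. The ratio $s(a')/s(a)$ differs from $a'/a$ by a power of $K$, so it is irrational. This contradicts Lemma~\ref{rigid}. $\Box$

\medskip
\pr{Theorem}{class}
A Seifert integral homology sphere other than $S^3$ is determined by its pairwise coprime orders $p_1,\dots,p_N\ge2$, with $N\ge3$, and by the sign $H=\pm1$. Theorem~\ref{trans} separates it from $S^3$. Suppose that two such manifolds have congruent series, and mark the data of the second by tildes. Then
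\begin{equation}\label{equal}
H\varphi_*\nu=\tilde H\tilde\varphi_*\tilde\nu .
\end{equation}

First we compare the quadratic polynomials. For $a\in U$ the left side has nonzero tangents at $y=\varphi(a)$. Hence $y=\tilde\varphi(\tilde a)$ for some $\tilde a$, and $\tilde a\ne0$ if $y\ne\tilde y_0$. Apply Lemma~\ref{tangent} to both sides of (\ref{equal}), and then Lemma~\ref{rigid} with $m\tilde m$ in place of $m$. It follows that $\varphi'(a)/\tilde\varphi'(\tilde a)$ is rational. Therefore
\[
\frac{\varphi'(a)^2}{\tilde\varphi'(\tilde a)^2}=\frac{\ell\,(y-y_0)}{\tilde\ell\,(y-\tilde y_0)}
\]
is the square of a rational number for uncountably many $y$. A nonconstant fractional linear function is injective, so this one is constant. Thus $y_0=\tilde y_0$ and $\ell=\kappa^2\tilde\ell$ with $\kappa\in\Q_{>0}$. In particular $H=\tilde H$.

Now $\tilde\nu$ and the image of $\nu$ under $a\mapsto\kappa a$ are even measures with the same direct image under $\tilde\varphi$. Since $K$ is odd, they coincide. Clearing the denominators of $R$ and $\tilde R$, we obtain an identity between finitely supported measures, that is, in the group ring $\F_K[\Q]$:
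\begin{equation}\label{prod}
\{1\}^{\tilde N-2}\prod_j\{\kappa/p_j\}=\{\kappa\}^{N-2}\prod_j\{1/\tilde p_j\}.
\end{equation}

In this ring $\{Ka\}=\{a\}^K$. The elements $\{a\}$, for positive rational $K$-adic units $a$, are multiplicatively independent. Indeed, finitely many of them can be written, up to monomials, as $z^n-1$ with distinct $n$ prime to $K$. The one with the largest $n$ has a root that is not a root of the others. So (\ref{prod}) implies
\begin{equation}\label{divisor}
\sum_j[\kappa/p_j]-(N-2)[\kappa]=\sum_j[1/\tilde p_j]-(\tilde N-2)[1]
\end{equation}
in the rational vector space generated by symbols $[a]$, $a\in\Q_{>0}$, with the relations $[Ka]=K[a]$. This space has one coordinate for each class in $\Q_{>0}/K^{\Z}$.

The classes of the numbers $\kappa/p_j$ are pairwise distinct. Such a class equals that of $\kappa$ only if $p_j$ is a power of $K$, and then the total coefficient of $[\kappa]$ is $1/p_j-(N-2)<0$. Thus each side of (\ref{divisor}) has exactly one negative coordinate. Comparing them gives $\kappa=K^i$ for some integer $i$.

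On the left the coefficient of $[1/p_2]$ is $K^i$. On the right it is at most $1$, since $K\nmid p_2$. Hence $i\le0$, and exchanging the two manifolds gives $i=0$. So $\kappa=1$ and $P=\tilde P$. The positive coordinates of (\ref{divisor}) now show that the orders which are not powers of $K$ agree. There is at most one other order on each side, and it is determined by $P$. $\Box$

\section{Graph Rational Homology Spheres}\label{s3}

Let $\Gamma$ be a tree with integer weights. It defines a framed link with an unknot for each vertex and a Hopf clasp for each edge. Denote by $M_\Gamma$ the result of surgery on this link and by $B$ the linking matrix, which we assume to be nonsingular. Let $d_v$ be the valence of the vertex $v$. A vertex with $d_v\ge3$ is a {\em node}. We call $\Gamma$ {\em reduced} if it has a node and every vertex which is not a node has weight at most $-2$.

By W.~Neumann's plumbing calculus \cite{Ne}, every graph RHS is a connected sum of lens spaces and manifolds $M_\Gamma$ with $\Gamma$ reduced. (In his normal form, a vertex with base $\R P^2$ has to be traded for a spherical vertex joined to a new node with two leaves of weight $-2$.)

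Attach a vector variable $x_v\in\R^3$ to each vertex. For a symmetric matrix $L$ and a power series $F$ in these variables, put
\[
\langle F\rangle_L=\exp\Big(\hbar\sum_{v,w}L_{vw}\,\partial_v\cdot\partial_w\Big)F\,\Big|_{x=0}.
\]
A {\em terminal chain} is a path of vertices of valence at most $2$ which starts next to a node and ends in a leaf. Let $p_{v,1},p_{v,2},\dots$ be the absolute values of the determinants of the terminal chains at a node $v$. In a reduced tree they are at least $2$. Set
\[
\phi_v(r)=\omega(r)^{2-d_v}\prod_i\omega(r/p_{v,i}).
\]

\begin{proposition}\label{gauss}
Let $\Gamma$ be reduced, and let $L$ be the restriction of $-B^{-1}$ to the nodes. Then $L$ is nonsingular, and for some $c\in\Q$
\begin{equation}\label{nodes}
\omega(\hbar)Z(M_\Gamma)=q^c\,f_\Gamma,\qquad f_\Gamma=\Big\langle\prod_{\text{\rm nodes }v}\phi_v(|x_v|)\Big\rangle_L .
\end{equation}
\end{proposition}

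\pr{Proposition}{gauss}
The series $Z(M)$ is the image of the LMO invariant $\hat Z^{\rm LMO}(M)$ under the $sl_2$ weight system \cite{Oh2,KLO}. We use the following rules of \cite{BL} for the wheeled Kontsevich integral. Let $\Omega$ be the wheels element and put $\Theta=\langle\Omega,\Omega\rangle$. We omit exponentials of the theta graph, which contribute only to $q^c$.
\begin{itemize}
\item The Hopf link has the value $\Theta^{-1}$ times the exponential of the strut joining its two components.
\item A connected sum along a component $x$ has the product of the two values, multiplied by $\Theta\,\Omega_x^{-1}$.
\item Framing $b$ on $x$ multiplies the value by the exponential of $b/2$ times the strut $xx$.
\item To obtain $\hat Z^{\rm LMO}$, multiply by $\Theta^{-1}\Omega_x$ for each component, take the formal Gaussian integral, and divide by $\Theta^{-1}$ for each component.
\end{itemize}
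For a tree the total power of $\Theta$ is $-1$. The struts form the quadratic form $B$, and the remaining integrand is $\prod_v\Omega_{x_v}^{2-d_v}$. The $sl_2$ weight system sends $\Theta$ to $\omega(\hbar)$. After rescaling the variables, it sends $\Omega_x$ to $\omega(|x|)$ and formal Gaussian integration to $\langle\ \rangle_{-B^{-1}}$. Thus
\begin{equation}\label{tree}
\omega(\hbar)Z(M_\Gamma)=q^{c'}\Big\langle\prod_v\omega(|x_v|)^{2-d_v}\Big\rangle_{-B^{-1}} .
\end{equation}
For a single vertex this is (\ref{lens}).

We eliminate the terminal chains one at a time. Write $G=-B^{-1}$. Consider a chain at $v$ with leaf $u$ and determinant $\pm p$. For every vertex $w$ outside the chain, the equations $(GB)_{wi}=0$, with $i$ in the chain, give $G_{wu}=\epsilon G_{wv}/p$. The sign $\epsilon$ does not depend on $w$. Next,
\[
\langle e^{a\cdot x_u}F\rangle_G=q^{G_{uu}|a|^2}\big\langle F\big((x_w+2\hbar G_{wu}a)_w\big)\big\rangle_G .
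\]
So if $F$ does not involve the variables of the chain, replacing $e^{a\cdot x_u}$ by $e^{\epsilon a\cdot x_v/p}$ changes the bracket by a power of $q$ which depends only on $|a|$. The function $\omega(|x|)$ is the average of $e^{a\cdot x}$ over the sphere $|a|=1/2$. We may therefore replace $\omega(|x_u|)$ by $\omega(|x_v|/p)$. Vertices of valence $2$ do not occur in the product (\ref{tree}), and (\ref{nodes}) follows.

The restriction of $B$ to the vertices which are not nodes is negative definite. By Jacobi's identity for complementary minors, $L$ is nonsingular. $\Box$

\medskip
If there is one node, then $L$ is a number $\ell=P/H$ with $|H|=|\det B|$, and
\begin{equation}\label{radial}
\langle|x|^{2n}\rangle_\ell=\frac{(2n+1)!}{n!}(\hbar\ell)^n=\frac1{2\hbar\ell}\exp(\hbar\ell\,\partial_r^2)\,r^{2n+2}\Big|_{r=0}.
\end{equation}
Since $r^2\phi_v(r)=PR(r)$, we recover (\ref{seif}).

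Now substitute $r^2=-4\pi^2u$ in $\phi_v$ and call the result $\Phi_v(u)$. Euler's product for the sine gives
\begin{equation}\label{euler}
\Phi_v(u)=\prod_{m\ge1}\bigg[\Big(1-\frac u{m^2}\Big)^{2-d_v}\prod_i\Big(1-\frac u{p_{v,i}^2m^2}\Big)\bigg],
\end{equation}
and hence
\begin{equation}\label{log}
\log\Phi_v(u)=\sum_{n\ge1}\frac{\zeta(2n)}n\Big(d_v-2-\sum_ip_{v,i}^{-2n}\Big)u^n .
\end{equation}
The last parenthesis is at least $d_v-2-d_v/4\ge1/4$. Therefore, for $n\geq1$, the coefficient of $u^n$ in $\Phi_v$ is at least $1/(4n)$.

\begin{lemma}\label{levy}
If $\sum_i1/p_{v,i}\le d_v-2$, there is a random variable $S_v\ge0$ such that $\E[e^{uS_v}]=\Phi_v(u)$ for $u<1$.
\end{lemma}

\pr{Lemma}{levy}
Let $\vartheta(s)=\sum_{m\ge1}e^{-m^2s}$. Frullani's integral, applied to each factor of (\ref{euler}), gives
\[
\log\Phi_v(u)=\int_0^\infty(e^{us}-1)\Big[(d_v-2)\vartheta(s)-\sum_i\vartheta(p_{v,i}^2s)\Big]\frac{ds}s .
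\]
The terms of $\vartheta$ decrease. Grouping them in blocks of length $p$ shows that $p\,\vartheta(p^2s)\le\vartheta(s)$. So the expression in square brackets is nonnegative. It is also integrable on $(0,\infty)$. The displayed formula is therefore the L\'evy-Khintchine representation of an infinitely divisible law on $[0,\infty)$. $\Box$

\medskip
The hypothesis holds at every node when $\Gamma$ has at least two nodes. Indeed, a node then has at most $d_v-1$ terminal chains, and $(d_v-1)/2\le d_v-2$. When there is one node, it fails exactly if the base orbifold is spherical. In that case $\pi_1(M_\Gamma)$ is finite.

\medskip
\pr{Theorem}{mom}
We have $M=M_\Gamma$ for a reduced tree, and Lemma~\ref{levy} applies at each node. Take the variables $S_v$ and standard Gaussian vectors $G_v\in\R^3$, all independent, and put
\[
\xi_v=\Big(\frac{S_v}{2\pi^2}\Big)^{1/2}G_v .
\]
All moments of $\xi_v$ are finite, and
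\[
\E[e^{i\xi_v\cdot x}]=\E[e^{-S_v|x|^2/(4\pi^2)}]=\phi_v(|x|).
\]
Insert this into (\ref{nodes}). Each coefficient of $\hbar$ involves only finitely many derivatives, so the bracket commutes with the expectation. We get
\begin{equation}\label{Y}
f_\Gamma=\sum_n\E[Y_0^n]\frac{\hbar^n}{n!},\qquad Y_0=-\sum_{v,w}L_{vw}\,\xi_v\cdot\xi_w .
\end{equation}
The required variable is $Y=c+Y_0$. It is unbounded by the next lemma. $\Box$

\medskip
Write $\|W\|_n=\E[|W|^n]^{1/n}$. Below, $C$ and $C'$ denote positive constants which do not depend on $n$ and may change from line to line.

\begin{lemma}\label{size}
Suppose that Lemma~\ref{levy} applies at every node. Then $C'n^2\le\|Y_0\|_{2n}\le Cn^2$ for all large $n$.
\end{lemma}

\pr{Lemma}{size}
The bound following (\ref{log}) and the analyticity of $\Phi_v$ at $0$ give
\[
\tfrac14(n-1)!\le\E[S_v^n]\le C^nn! .
\]
The $2n$-th moment of a standard Gaussian variable is $(2n-1)!!$. So the first coordinate $\eta_v$ of $\xi_v$ satisfies $C'n\le\|\eta_v\|_{2n}\le Cn$, and so do the other coordinates. The upper bound follows from the inequalities of Minkowski and H\"older.

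For the lower bound we use that conditional expectation does not increase these norms. Suppose first that some $L_{vv}\ne0$. Then
\[
\E[Y_0\mid\xi_v]=-L_{vv}|\xi_v|^2+{\rm const},\qquad \big\||\xi_v|^2\big\|_{2n}\ge\|\eta_v\|_{4n}^2\ge C'n^2 .
\]
Otherwise the diagonal of $L$ vanishes, and some $L_{vw}\ne0$ because $L$ is nonsingular. The joint law is invariant under a change of sign of any one coordinate. Hence $\E[Y_0\mid\eta_v,\eta_w]=-2L_{vw}\eta_v\eta_w$. By independence, $\|\eta_v\eta_w\|_{2n}=\|\eta_v\|_{2n}\|\eta_w\|_{2n}\ge C'n^2$. $\Box$

\medskip
To include spherical manifolds and connected sums, we isolate the properties that we need. Call a real series $\sum a_n\hbar^n$ with $a_0=1$ {\em positive} if
\begin{equation}\label{pos}
a_{2n}\ge0,\qquad |a_{2n+1}|\le C(a_{2n}a_{2n+2})^{1/2},\qquad 0<\limsup_n\Big(\frac{a_{2n}}{(2n)!}\Big)^{1/n}<\infty .
\end{equation}

\begin{lemma}\label{positive}
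The series $f_\Gamma$ is positive for every reduced tree $\Gamma$.
\end{lemma}

\pr{Lemma}{positive}
With at least two nodes, this follows from (\ref{Y}), the Cauchy-Schwarz inequality and Lemma~\ref{size}.

With one node $v$, write $\Phi_v=\sum\Phi_{v,n}u^n$. By (\ref{radial}), the coefficients of $f_\Gamma$ are
\[
a_n=\Big(-\frac{\ell}{4\pi^2}\Big)^n\frac{(2n+1)!}{n!}\,\Phi_{v,n}.
\]
All $\Phi_{v,n}$ are positive. By (\ref{euler}), the only singularity of $\Phi_v$ in $|u|<4$ is a pole of order $d_v-2$ at $u=1$. Hence $\Phi_{v,n}\sim\gamma n^{d_v-3}$ with $\gamma>0$, and (\ref{pos}) follows. $\Box$

\begin{lemma}\label{product}
Let $f_1,\dots,f_r$ be positive series, $r\ge1$, and let $f_0$ be a convergent series with constant term $1$. Then the coefficients $z_n$ of $f_0f_1\cdots f_r$ satisfy $\limsup(|z_n|/n!)^{1/n}>0$.
\end{lemma}

\pr{Lemma}{product}
Write $f_j=\sum a_{j,n}\hbar^n$ and $b_n=\sum_{j=1}^r|a_{j,n}|/n!$. By (\ref{pos}),
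\begin{equation}\label{odd}
b_n\le C(b_{n-1}b_{n+1})^{1/2}\qquad\text{for odd }n .
\end{equation}
So $\beta=\limsup b_n^{1/n}$ is attained along even $n$, and $0<\beta<\infty$. Fix $\epsilon>0$ with $(1+\epsilon)^2<1+1/r$, and put $\rho=(1+\epsilon)/\beta$.

The sequence $\rho^nb_n$ is unbounded on even $n$. Hence there are infinitely many even $n$ such that $\rho^nb_n\ge\rho^kb_k$ for every even $k\le n$. We consider only these $n$. For them $\rho^nb_n\ge b_0\ge1$. For $0\le j\le r$ and $k\le n$ we have the two bounds
\begin{equation}\label{two}
|a_{j,k}|\le C\,k!\,\rho^{n-k}b_n,\qquad |a_{j,k}|\le C\,k!\,\big((1+\epsilon)\beta\big)^k .
\end{equation}
For $j\ge1$ the first follows from the choice of $n$ and from (\ref{odd}), and the second from the definition of $\beta$. For $j=0$ both follow from the convergence of $f_0$.

Now
\[
z_n=\sum_{k_0+\dots+k_r=n}a_{0,k_0}\cdots a_{r,k_r}.
\]
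The terms in which one index equals $n$ add up to $n!\,b_n+a_{0,n}$, because $a_{j,n}\ge0$ for $j\ge1$. Here $a_{0,n}=o(n!\,b_n)$.

In any other term the largest index is $n-i$, with $1\le i\le nr/(r+1)$. For a given $i$ there are at most $(r+1)(i+1)^r$ such terms. Apply the first bound of (\ref{two}) to a factor with the largest index, and the second bound to the other factors. Since $\binom ni\ge(n/i)^i$, the absolute value of the term is at most
\[
C\,(n-i)!\,i!\,(1+\epsilon)^{2i}b_n\le C\,n!\,b_n\Big(\frac{(1+\epsilon)^2\,i}{n}\Big)^i .
\]
The base of the last power is at most $(1+\epsilon)^2r/(r+1)<1$, and it tends to zero for fixed $i$. By dominated convergence, these terms add up to $o(n!\,b_n)$. Thus $z_n\sim n!\,b_n\ge n!\,\rho^{-n}$ along our sequence. $\Box$

\medskip
\pr{Theorem}{div}
If $M$ is a connected sum of lens spaces, $Z(M)$ converges by (\ref{lens}). Otherwise $M$ is a connected sum of lens spaces and of $M_{\Gamma_1},\dots,M_{\Gamma_r}$, with $r\ge1$ and all $\Gamma_j$ reduced. By Proposition~\ref{gauss}, $Z(M)=f_0f_{\Gamma_1}\cdots f_{\Gamma_r}$, where $f_0$ is convergent and has constant term $1$. Lemmas~\ref{positive} and~\ref{product} give the stated growth. The change of variable $h=e^\hbar-1$ is analytic and invertible near $0$, so the series in $h$ diverges too. $\Box$

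\section{A Numerical Example}\label{s4}

We check the normalization of (\ref{nodes}) against Table~2 of \cite{Ro1}, which was computed from the colored Jones polynomial. Write $\log\phi_v=A_vr^2+B_vr^4+\cdots$. Then
\[
A_v=-\frac1{24}\Big(d_v-2-\sum_ip_{v,i}^{-2}\Big),\qquad B_v=\frac1{2880}\Big(d_v-2-\sum_ip_{v,i}^{-4}\Big).
\]
The coefficient of $\hbar^2$ in the logarithm of (\ref{nodes}) gives
\begin{equation}\label{var}
\lambda_2+\frac{\lambda_1-\lambda_1^2}2+\frac1{24}=60\sum_vB_vL_{vv}^2+12\sum_{v,w}A_vA_wL_{vw}^2 .
\end{equation}
In the setting of Theorem~\ref{mom}, both sides equal half the variance of $Y$.

The first manifold of that table is a surgery on the figure-eight knot. It is the Brieskorn sphere $\Sigma(2,3,7)$, and it has $\lambda_1=-6$ and $\lambda_2=69$. So the left side of (\ref{var}) is $1153/24$. There is one node, with $|\ell|=42$, and the right side is
\[
\frac{2877503}{84672}+\frac{1190281}{84672}=\frac{1153}{24}.
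\]

The same manifold illustrates Lemma~\ref{zoom}. With $w=e^{x/84}$,
\[
R=\frac{w-w^{13}-w^{29}+w^{41}-w^{43}+w^{55}+w^{71}-w^{83}}{1-w^{84}}=\sum_{n\ge0}\chi(n)w^n,
\]
where $\chi$ has period $84$. Take $K=5$, which has order $6$ modulo $84$. The magnifications of $\nu$ are, up to powers of $q$, the rational functions $\sum_n\chi(j+5^kn)w^n$. There are at most $6\cdot84$ of them, and none is a Laurent polynomial. After the quadratic map $\varphi$, this finite set becomes an uncountable set of tangents which are distinct even up to powers of $q$.

\section{Discussion}\label{s5}

Rozansky \cite{Ro1} proposed that one series describes Chern-Simons theory in two ways, asymptotically and $K$-adically. For a Seifert manifold with infinite fundamental group, we have written the series in each setting as the transform of a measure pushed forward by a quadratic polynomial. Over $\R$ the measure is positive, and this forces divergence. Over $\Q_K$ the measure is bounded, which gives convergence, while the varying slope of the polynomial forces transcendence.

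Two limitations remain. First, the argument modulo $K$ uses that $\varphi$ has finite fibers. It does not extend to several nodes, and we do not prove Theorem~\ref{trans} for general graph manifolds. Second, neither argument applies when $M$ has a hyperbolic piece. We expect Theorem~\ref{div} to hold for every RHS. This would imply that the Ohtsuki series distinguishes $S^3$ from all other integral homology spheres, and we have not proved it.

\end{document}
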